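\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fsm}{\mathbb{F}_{\mathrm{sm}}}
\newcommand{\calM}{\mathcal{M}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Low-Depth Set-Multilinear Formula Lower Bounds via Average Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short, self-contained proof of a theorem of Kush and Saraf (CCC 2022): over any field, set-multilinear formulas of product-depth $\Delta$ need size $d^{\Omega(d^{1/\Delta}/\Delta)}$ to compute the Nisan-Wigderson polynomial of degree $d$.

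The original proof shows that the relative rank of a small formula is low with high probability under a random partition. We take the \emph{average} relative rank as the complexity measure. It is sub-additive, exactly multiplicative, and polynomially small in the degree of any polynomial. An induction of a few lines then bounds the logarithm of the formula size from below by a Riemann sum.

One term of this sum gives the theorem. Comparing the sum with its integral gives the $d^{\Omega(\log d)}$ bound of Kush and Saraf for unbounded depth. A closer estimate of the same sum improves the bounded-depth result to $d^{\Omega(\Delta d^{1/\Delta})}$ for all $\Delta\le\log_2 d$.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Background.}
An \emph{algebraic formula} over a field $\F$ is a rooted tree with variables and constants at the leaves and sum and product gates at the other nodes. Its size is its number of nodes, and its \emph{product-depth} is the largest number of product gates on a path from the root to a leaf. Fix disjoint sets $X_1,\ldots,X_d$ of $n$ variables each. A polynomial is \emph{set-multilinear} over $S\subseteq[d]$ if each of its monomials consists of one variable from $X_j$ for each $j\in S$. A formula is set-multilinear if every node computes such a polynomial, for some $S$ depending on the node.

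\paragraph{The large degree regime.}
Set-multilinear formulas are the route by which Limaye, Srinivasan and Tavenas \cite{LST21} proved super-polynomial lower bounds for general constant-depth circuits. That argument concerns small degrees. For degree $n$, the same authors \cite{TLS22} proved that iterated multiplication of $n\times n$ matrices (IMM) requires set-multilinear formulas of size $(\log n)^{\Omega(\Delta n^{1/\Delta})}$ at product-depth $\Delta\le\log n$. Kush and Saraf \cite{KS22} obtained a bound with base $n$, namely $n^{\Omega(n^{1/\Delta}/\Delta)}$, for the Nisan-Wigderson polynomial. This explicit polynomial $NW_{n,d}$ has degree $d$ and $nd$ variables, and lies in VNP (see Definition~\ref{def:NW}).

\paragraph{Our Results.}
Our main contribution is a simpler proof of their main theorem.

\begin{theorem}[\cite{KS22}]\label{thm-intro:bd}
Let $n$ be a prime power, let $16\le d\le n$, and let $\Delta\ge1$. Over any field, every set-multilinear formula of product-depth $\Delta$ for $NW_{n,d}$ has size $d^{\Omega(d^{1/\Delta}/\Delta)}$. For $d=n$ this is $N^{\Omega(d^{1/\Delta}/\Delta)}$, where $N=n^2$ is the number of variables.
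\end{theorem}

This covers the whole range of \cite{KS22}, where $n$ is a power of two, $d\le n$ is large, and $\Delta\le\log d/\log\log d$. Their second theorem has a separate proof in \cite{KS22}, and takes one more line here.

\begin{theorem}[\cite{KS22}]\label{thm-intro:gen}
For the same $n$ and $d$, every set-multilinear formula for $NW_{n,d}$ has size $d^{\Omega(\log d)}$.
\end{theorem}

The argument also gains a factor of $\Delta^2$ in the exponent of Theorem~\ref{thm-intro:bd}, which to our knowledge is new. The calculation is in the appendix and is not needed for the two theorems above.

\begin{theorem}\label{thm-intro:strong}
For the same $n$ and $d$, and $1\le\Delta\le\log_2 d$, every set-multilinear formula of product-depth $\Delta$ for $NW_{n,d}$ has size at least $d^{\Delta d^{1/\Delta}/128}$.
\end{theorem}

\paragraph{Other Related Work.}
The simplest earlier proof of Theorem~\ref{thm-intro:bd} that we know is the original one. Kush and Saraf \cite{KS23} later obtained the same bound in characteristic zero for a polynomial with small set-multilinear branching programs. For $\Delta=2$, Amireddy et al.\ \cite[Appendix E]{AGKST22} adapt \cite{LST21} to obtain an $n^{\Omega(\sqrt d)}$ bound for a polynomial in VNP.

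Several of our ingredients come from earlier work. The partial derivative method is due to Nisan and Wigderson \cite{NW97}, and random partitions were used in \cite{Raz09,RY09}. Relative rank and its basic properties are from \cite{LST21}. From \cite{KS22} we keep the uniformly random partition of the variable sets, the hard polynomial (from a family introduced in \cite{KSS14}), and the interpolation argument for its rank. Zhu, Ren and Liu \cite[Section 5]{ZRL26} use average relative rank and its sub-additivity against sums of ordered and interval branching programs. Our induction is in the style of the monomial-counting bounds of \cite{Snir80,HY11,DR26}. Exponents of the form $\Delta d^{1/\Delta}$ also arise in the product lemmas of \cite{CLS19,TLS22}.

\paragraph{Proof overview.}
Assign each set $X_j$ to the rows or to the columns by a fair coin, and consider the normalized rank of the resulting coefficient matrix. The induction in \cite{KS22} carries both a bound on this rank and a failure probability. It divides product gates into two types by a degree threshold. For one type, it merges the factors into groups of comparable degree and proves a tail bound on their total imbalance. It takes union bounds at sum gates, and finally conditions on the partition being balanced. Unbounded depth requires a product decomposition of the formula and a second tail bound.

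All of these steps can be dropped if one takes the expectation first. The factors of a set-multilinear product depend on disjoint sets of coins, so the expected normalized rank $\mu$ is \emph{itself multiplicative}. Moreover, $m$ coins rarely split evenly, so every polynomial of degree $m$ has $\mu\le(m+1)^{-1/4}$, however it is computed. The induction on the formula therefore involves no probability, and it treats all product gates alike: recurse into a factor of largest degree, and apply this general bound to the others.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\F$ is any field, $n$ is a prime power, and $16\le d\le n$. We write $\Fsm[S]$ for the space of set-multilinear polynomials over $S\subseteq[d]$, so that $\Fsm[\emptyset]=\F$.

We count only the leaves of a formula and let sum gates take arbitrary linear combinations. Both conventions only strengthen the lower bounds. We may delete summands that compute zero, and summands whose set $S$ differs from that of their sum gate, since these cancel. Thus the children of a sum gate share its set. The sets of the children of a product gate partition its set, because degrees in each $X_j$ add.

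\begin{definition}[Nisan-Wigderson polynomial]\label{def:NW}
Fix distinct elements $\alpha_1,\ldots,\alpha_d$ of the finite field $\F_n$, and write $X_j=\{x_{i,j}: i\in\F_n\}$. Define $NW_{n,d}\in\Fsm[[d]]$ by
\[
NW_{n,d}=\sum_{\substack{p\in\F_n[z]\\ \deg p<d/2}}\ \prod_{j\in[d]}x_{p(\alpha_j),j}.
\]
\end{definition}

\begin{definition}[Average relative rank]
For $f\in\Fsm[S]$ and $A\subseteq S$, the matrix $\calM_A(f)$ has a row for each set-multilinear monomial $u$ over $A$ and a column for each set-multilinear monomial $v$ over $S\setminus A$. Its $(u,v)$ entry is the coefficient of $uv$ in $f$. With $A$ uniform among all subsets of $S$, put
\[
\mu(f)=\E_{A\subseteq S}\left[\frac{\rank\calM_A(f)}{n^{|S|/2}}\right].
\]
\end{definition}

\begin{claim}\label{clm:props}
Let $f\in\Fsm[S]$ and $m=|S|$.
\begin{enumerate}
\item (Sub-additivity) If $g\in\Fsm[S]$ and $b,c\in\F$, then $\mu(bf+cg)\le\mu(f)+\mu(g)$.
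\item (Multiplicativity) If $g\in\Fsm[T]$ and $S\cap T=\emptyset$, then $\mu(fg)=\mu(f)\mu(g)$.
\item (Decay) $\mu(f)\le(m+1)^{-1/4}$. If $m=1$, then also $\mu(f)\le n^{-1/2}$.
\end{enumerate}
\end{claim}

\begin{proof}
The first item is sub-additivity of rank. For the second, $\calM_A(fg)$ is the Kronecker product of $\calM_{A\cap S}(f)$ and $\calM_{A\cap T}(g)$. So the ranks multiply, and they are independent because $A\cap S$ and $A\cap T$ are.

For the third, if $|A|=a$ then $\calM_A(f)$ is an $n^a\times n^{m-a}$ matrix, so $\rank\calM_A(f)/n^{m/2}\le n^{-|a-m/2|}$. This settles $m\le1$. In general, with $k=\lceil m/2\rceil$, each value of $|A|$ has probability at most
\[
2^{-m}\binom{m}{k}=\prod_{i=1}^k\frac{2i-1}{2i}\le\prod_{i=1}^k\sqrt{\frac{2i-1}{2i+1}}\le\frac1{\sqrt{m+1}}.
\]
The geometric series $\sum_{a\in\mathbb Z}n^{-|a-m/2|}$ equals $\frac{n+1}{n-1}$ for even $m$ and $\frac{2\sqrt n}{n-1}$ for odd $m$. Both are at most $\frac{17}{15}<2^{1/4}$. Hence $\mu(f)\le2^{1/4}(m+1)^{-1/2}\le(m+1)^{-1/4}$ for $m\ge1$.
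\end{proof}

\section{Main Result}\label{sec:main}

We first check that the measure of the hard polynomial is not small. This is the interpolation argument of \cite{KS22}, written so that $d$ may also be odd.

\begin{claim}\label{clm:NW}
$\mu(NW_{n,d})\ge 1/(nd)$.
\end{claim}

\begin{proof}
Suppose that $|A|=\lfloor d/2\rfloor$. Any values at $\lceil d/2\rceil$ distinct points are taken by exactly one polynomial of degree less than $d/2$. So each column of $\calM_A(NW_{n,d})$ has exactly one non-zero entry, and each row has at least one. The rows are therefore independent, and the rank is $n^{\lfloor d/2\rfloor}$. Since $\lfloor d/2\rfloor$ is a most likely value of $|A|$, we get $\mu(NW_{n,d})\ge\frac1{(d+1)\sqrt n}\ge\frac1{nd}$.
\end{proof}

Here is Theorem~\ref{thm-intro:bd} with an explicit constant.

\begin{theorem}\label{thm:bd}
If a set-multilinear formula with $s$ leaves and product-depth at most $\Delta\ge1$ computes $NW_{n,d}$, then $s\ge d^{\,d^{1/\Delta}/(16\Delta)}$.
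\end{theorem}

\begin{proof}
To express decay per unit of degree, put
\[
\psi(1)=\ln d,\qquad \psi(x)=\frac{\ln(1+x)}{x}\quad\text{for real }x>1.
\]
This function is non-increasing, since $\ln(1+x)$ is concave and $\ln d\ge\ln2$. So Claim~\ref{clm:props}(3) and $d\le n$ give
\begin{equation}\label{eq:decay}
\mu(f)\le e^{-|S|\,\psi(x)/4}\qquad\text{for all } f\in\Fsm[S]\text{ and }x\ge\max(|S|,1).
\end{equation}

\begin{lem}\label{lem:main}
Let $F$ be a set-multilinear formula of degree $m\ge1$ with $s$ leaves and product-depth at most $\Delta\ge0$. Then there are integers $1=d_0\le d_1\le\cdots\le d_\Delta=m$ such that
\[
\mu(F)\le s\cdot e^{-R/4},\qquad\text{where}\quad R=\sum_{j=0}^{\Delta-1}(d_{j+1}-d_j)\,\psi(d_j).
\]
\end{lem}

\begin{proof}
We use induction on $F$. If $F$ is a variable, take every $d_j=1$.

If $F$ is a sum, choose among the sequences of its children one with the least $R$. The bound follows from sub-additivity, as the children have $s$ leaves in total.

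If $F$ is a product, let $G$ be a factor of largest degree. Take the sequence $d_0,\ldots,d_{\Delta-1}$ of $G$ and append $d_\Delta=m$. The other factors have degree at most $d_{\Delta-1}$ each and $d_\Delta-d_{\Delta-1}$ in total. By multiplicativity and \eqref{eq:decay},
\[
\mu(F)\le\mu(G)\cdot e^{-(d_\Delta-d_{\Delta-1})\psi(d_{\Delta-1})/4}\le s\cdot e^{-R/4}.\qedhere
\]
\end{proof}

Apply the lemma to the formula for $NW_{n,d}$. All $nd$ variables occur in this polynomial (take $p$ constant), so $s\ge nd$. Claim~\ref{clm:NW} now gives $1/s\le\mu(NW_{n,d})\le s\,e^{-R/4}$, that is,
\begin{equation}\label{eq:size}
s\ge e^{R/8}\qquad\text{for some sequence }1=d_0\le\cdots\le d_\Delta=d.
\end{equation}
Put $t=d^{1/\Delta}$, and let $j$ be the largest index in $\{0,\ldots,\Delta-1\}$ with $d_j\le t^j$. Then $d_{j+1}\ge t^{j+1}$, so the $j$-th term alone gives
\[
R\ge(t-1)\,t^j\psi(t^j)\ge(t-1)\ln t.
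\]
Here we used that $t^j\psi(t^j)$ is $\ln d$ if $j=0$ and $\ln(1+t^j)$ otherwise. If $t\ge2$, it follows that $s\ge t^{t/16}$, which is the claimed bound. If $t<2$, then $t^{t/16}<2\le s$ anyway.
\end{proof}

Theorem~\ref{thm-intro:gen} follows from the same inequality.

\begin{theorem}\label{thm:gen}
Every set-multilinear formula for $NW_{n,d}$ has at least $d^{(\ln d)/16}$ leaves.
\end{theorem}

\begin{proof}
Whatever the depth, $R$ in \eqref{eq:size} is a left Riemann sum of the non-increasing function $\psi$ on $[1,d]$. Hence
\begin{equation}\label{eq:integral}
R\ge\int_1^d\frac{\ln x}{x}\,dx=\frac{(\ln d)^2}{2},
\end{equation}
and the bound follows.
\end{proof}

\section{Discussion and Open Problems}\label{sec:open}

We end with two comments on the reach of the argument.

\begin{itemize}
\item A set-multilinear \emph{circuit} of size $s$ and product-depth $\Delta$ unfolds, after merging consecutive sums, into a formula with at most $s^{2\Delta+1}$ leaves. Theorem~\ref{thm-intro:strong} thus gives a circuit lower bound of $d^{\Omega(d^{1/\Delta})}$, with one absolute constant for all $\Delta\le\log_2d$. Kush and Saraf observe that, for $d=n$, beating the depth-reduction bound $n^{O(n^{1/\Delta})}$ would give super-polynomial lower bounds for set-multilinear circuits of any depth. Our improvement concerns only the dependence on $\Delta$, and does not beat that bound.

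\item Can a different average give the base $n$ when $d$ is much smaller than $n$, or apply to IMM? The measure $\mu$ cannot do the former. For even $d$, the polynomial $\prod_{j=1}^{d/2}\sum_i x_{i,2j-1}x_{i,2j}$, which also appears in the appendix of \cite{KS22}, has a formula of size $O(nd)$ and product-depth $2$. Yet its measure is at least $2^{-d/2}$, regardless of $n$.
\end{itemize}

\appendix

\section{A Better Dependence on the Depth}

The proof of Theorem~\ref{thm:bd} kept a single term of $R$. Keeping more terms gives the stronger bound.

\begin{proof}[Proof of Theorem~\ref{thm-intro:strong}]
Let $t=d^{1/\Delta}\ge2$. By \eqref{eq:size}, it suffices to show that $R\ge\frac1{16}\Delta t\ln d$. If $t\le9$, then $t\le8\ln t$, so $\Delta t\le8\ln d$ and \eqref{eq:integral} is enough. Assume that $t>9$.

Let $a$ be the largest index with $d_a\le t^{a/2}$, so that $0\le a<\Delta$. Put $y_a=t^{a/2}$, and $y_j=d_j$ for $j>a$. Then $d_a\le y_a\le y_{a+1}\le\cdots\le y_\Delta$, and $y_j\ge t^{j/2}$ for all $j\ge a$. It follows that $y_j\psi(y_j)\ge\frac{j+1}4\ln t$: the left side is $\ln d$ if $j=0$, and at least $\frac j2\ln t$ otherwise. Since $\psi$ is non-increasing,
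\[
R\ \ge\ \sum_{j=a}^{\Delta-1}(y_{j+1}-y_j)\,\psi(y_j)\ \ge\ \frac{\ln t}4\sum_{j=a+1}^{\Delta}j\left(\frac{y_j}{y_{j-1}}-1\right).
\]
The last sum has $k=\Delta-a$ terms. Its ratios $y_j/y_{j-1}$ have product $t^{k+a/2}$, and its weights $a+1,\ldots,\Delta$ have geometric mean at least $(\Delta!)^{1/\Delta}\ge\Delta/e$. The AM--GM inequality, followed by $t^x\ge1+x\ln t$ and $\ln t\ge2$, gives
\[
\sum_{j=a+1}^{\Delta}j\,\frac{y_j}{y_{j-1}}\ \ge\ k\cdot\frac\Delta e\cdot t^{1+a/(2k)}\ \ge\ \frac{\Delta t}e\left(k+\frac a2\ln t\right)\ \ge\ \frac{\Delta^2t}e.
\]
The weights sum to at most $\Delta^2$, and $t/e-1\ge t/4$ for $t>9$. Therefore
\[
R\ge\frac{\Delta^2\ln t}{4}\left(\frac te-1\right)\ge\frac{\Delta t\ln d}{16}.\qedhere
\]
\end{proof}

\end{document}
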